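\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qedbox}{\hfill$\Box$}
\begin{document}

\begin{center}
{\huge {\bf Non-unimodal $h$-vectors of\\[4pt] codimension 3 Cohen-Macaulay domains}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent ABSTRACT. There is a smooth, projectively normal curve in $\PP^4$ with $h$-vector
$$(1,3,6,10,15,21,28,36,45,55,66,63,64,63,60,55,48,39,28,21,15,10,6,3,1).$$
Thus Stanley's unimodality conjecture for Cohen-Macaulay domains fails in codimension 3, the least codimension in which it could fail.\\
We prove much more. In each codimension $c\geq 3$, every finite sequence of integers is a block of consecutive first differences of the $h$-vector of a smooth, arithmetically Cohen-Macaulay curve. The same holds for surfaces, threefolds and fourfolds.\\
At the end we turn to the Weak Lefschetz Property (WLP), and find a smooth curve in $\PP^4$, of Cohen-Macaulay type 3 and with a unimodal $h$-vector, none of whose artinian reductions has the WLP.

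\bigskip\bigskip

Macaulay's theorem describes the Hilbert functions of all standard graded Cohen-Macaulay algebras. It is an old problem, rooted in the classification of space curves, to find out which further restrictions appear when the algebra is a domain. This note is concerned with the first case that is not understood, that of codimension 3.

We begin by fixing the terminology. Throughout, $k$ is an algebraically closed field of any characteristic, $R=k[x_0,\dots,x_m]$ has the standard grading, and $A=R/I$ is a graded Cohen-Macaulay algebra. Its Hilbert series has the form $h(z)/(1-z)^{\dim A}$, where $h(z)=h_0+h_1z+\dots+h_ez^e$ and $h_e\neq 0$. The sequence $(h_0,\dots,h_e)$ is the {\it $h$-vector} of $A$, and $h_1$ is the {\it codimension}. We put $h_i=0$ for $i<0$ and for $i>e$. The $h$-vector is {\it unimodal} if no strict decrease is followed, at any later point, by a strict increase.

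An {\it artinian reduction} $\bar A$ of $A$ is a quotient by a linear system of parameters. It satisfies $\dim_k\bar A_i=h_i$. The dimension of the socle of $\bar A$ is the {\it type} of $A$, and $A$ is {\it level} if this socle lies in a single degree. The {\it inverse system} of $\bar A$ is its graded dual module. It has one minimal generator for each element of a basis of the socle, in the corresponding degree. A projective variety is {\it arithmetically Cohen-Macaulay} ({\it ACM}) if its homogeneous coordinate ring is Cohen-Macaulay, and we then attribute to the variety the $h$-vector and the type of that ring.

\bigskip
In codimension 2 the picture is complete. Every $h$-vector is unimodal, by Macaulay's theorem. In characteristic zero, those of domains are exactly the ones of {\it decreasing type}: after the first strict decrease, they decrease strictly until they reach zero (see $[GP]$, $[Ha]$, $[MR]$). In codimension 3, Gorenstein $h$-vectors are unimodal by $[St1]$, and those of Gorenstein domains were determined by De Negri and Valla $[DV]$.

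Stanley $[St2]$ conjectured that the $h$-vector of every standard graded Cohen-Macaulay domain is unimodal, and indeed log-concave (see also $[St3]$). Niesi and Robbiano $[NR]$ found a domain with $h$-vector $(1,3,5,4,4,1)$, which is unimodal but not log-concave. Unimodality was disproved only recently, by Ferroni $[Fe]$, with Ehrhart rings of lattice polytopes.

In codimension 3, Zanello $[Za]$ constructed non-unimodal artinian level algebras, and Migliore $[Mi]$ obtained reduced sets of points in $\PP^3$ with the same behavior. Ahn and Migliore $[AM]$ showed that even uniform position is a much weaker constraint in $\PP^3$ than in the plane. As far as we know, it has remained open whether a Cohen-Macaulay {\it domain} of codimension 3 can have a non-unimodal $h$-vector, and in particular whether a smooth ACM curve in $\PP^4$ can.

\bigskip
We show that it can. In fact, nothing resembling the decreasing type condition survives in codimension 3: Theorem 4 says that the differences $h_i-h_{i-1}$ can be prescribed at will on an interval of any length.

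The idea is taken from $[Za]$. There, one starts from an algebra whose $h$-vector is slowly increasing and adds a general form to its inverse system. By a theorem of Iarrobino $[Ia]$, this raises the earlier entries more than the later ones, and so produces a valley. However, in the basic example of $[Za]$ all the equations of low degree have a common factor, which cannot happen for a general artinian reduction of a domain. We therefore need a way of enlarging the inverse system that is compatible with irreducibility.

Determinantal ideals provide one. For the maximal minors of a $t\times(t+2)$ matrix, the generators of the inverse system are indexed by the unordered pairs of rows. Hence a group of rows of the same degree inserts a batch of generators in a degree of our choice. The entries of the matrix remain general, so that a Bertini argument is still available. The $h$-vectors of determinantal schemes were studied by Constantinescu and Mateev $[CM]$, who proved that they are log-concave in the level case. Our examples are not level.

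\bigskip
It is convenient to encode the degrees of the matrix as follows. Let $g\in\{1,2\}$. A sequence of integers $p=(p_0,p_1,p_2,\dots)$ is a {\it $g$-profile} if, for some $L\geq 0$,
$$p_u\geq g\ \text{ for }0\leq u\leq L,\qquad p_L\geq p_{L+1}\geq p_{L+2}\geq\cdots,\qquad p_u=-2\ \text{ for }u\gg 0.$$
Set $p_{-1}=0$, and form two lists of integers. If $p_u>p_{u-1}$, put $p_u-p_{u-1}$ copies of $u$ in the first list. If $p_u<p_{u-1}$, put $p_{u-1}-p_u$ copies of $u$ in the second. We obtain
$$0=b_1\leq\dots\leq b_t\leq L\qquad\text{and}\qquad 1\leq a_1\leq\dots\leq a_{t+2},$$
no $a_j$ is equal to a $b_i$, and
\begin{equation}
p_u=\#\{i: b_i\leq u\}-\#\{j: a_j\leq u\}.
\end{equation}
A {\it matrix with profile $p$} is a $t\times(t+2)$ matrix $M$ over $R$ whose $(i,j)$ entry is a form of degree $a_j-b_i$ if $a_j>b_i$, and is zero otherwise. We write $I(M)$ for its ideal of maximal minors, and we put $D=\sum_j a_j-\sum_i b_i$. Summation by parts in (1) gives
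$$D=\sum_{u\geq 0}(p_u+2).$$

We will use the theorem of Eagon and Northcott $[EN]$ in the following form. The height of $I(M)$ is at most 3. If it equals 3, then $R/I(M)$ is Cohen-Macaulay, with minimal free resolution
\begin{equation}
0\to\bigoplus_{i\leq i'}R(b_i+b_{i'}-D)\to\bigoplus_{i,j}R(b_i+a_j-D)\to\bigoplus_{j<j'}R(a_j+a_{j'}-D)\to R.
\end{equation}
In that case the socle of any artinian reduction has a basis with degrees $D-3-b_i-b_{i'}$, for $i\leq i'$.

Our first lemma is a Bertini statement of a familiar kind (compare $[Ch]$ and $[KM]$). We include a proof, since we need it in all characteristics and for matrices with blocks of zeros.

\bigskip
{\bf Lemma 1.} {\it Let $p$ be a $g$-profile, let $m\geq 4$, and let $M$ be a general matrix with profile $p$. Then $R/I(M)$ is a normal Cohen-Macaulay domain, and $I(M)$ has height 3. The singular locus of the variety $X\subset\PP^m$ defined by $I(M)$ has codimension at least $2g+4$ in $\PP^m$.}

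\medskip
{\bf Proof.} Let $f_i=\#\{j: a_j<b_i\}$. Then $f_1\leq\dots\leq f_t$, and the forced zeros in row $i$ are its first $f_i$ entries. If $b_i=0$, then $f_i=0$. If $b_i>0$, then (1) with $u=b_i-1$ gives $g\leq (i-1)-f_i$. Hence, for every $i$,
\begin{equation}
f_i=0\qquad\text{or}\qquad f_i\leq i-1-g.
\end{equation}

Let $W$ be the vector space of $t\times(t+2)$ matrices $Z$ over $k$ with $Z_{ij}=0$ for $j\leq f_i$. Let $Y\subset W$ be the subscheme defined by the maximal minors. We first show that $Y$ has codimension at least 3, and is smooth of codimension 3 outside a closed set of codimension at least $2g+4$.

Say that a non-zero row vector $\lambda\in k^t$ has {\it order} $i$ if its first non-zero entry is $\lambda_i$. For such a vector, $\lambda Z=0$ amounts to $t+2-f_i$ independent linear conditions on $W$, one for each column $j>f_i$. These conditions involve only the rows $i,\dots,t$. Up to scalars, the vectors of order $i$ depend on $t-i$ parameters. So the set $Y_i$ of matrices killed by some vector of order $i$ satisfies
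$$\operatorname{codim}Y_i\geq 2+i-f_i\geq 3.$$
Since $Y=\bigcup_i Y_i$ as a set, $\operatorname{codim}Y\geq 3$.

Let $B_0$ be the set of matrices in $W$ of rank at most $t-2$. Such a matrix is killed by two vectors $\lambda,\lambda'$ of orders $i<i'$, which we normalize by $\lambda_i=\lambda'_{i'}=1$ and $\lambda_{i'}=0$. These pairs depend on $(t-i-1)+(t-i')$ parameters. Each pair imposes $(t+2-f_i)+(t+2-f_{i'})$ independent conditions, because the conditions given by $\lambda'$ do not involve row $i$. By (3), $i-f_i\geq 1$ and $i'-f_{i'}\geq 2$. Therefore
$$\operatorname{codim}B_0\geq \min_{i<i'}\,\{5+(i-f_i)+(i'-f_{i'})\}\geq 8.$$

For each $i$ with $f_i>0$, let $B_i$ be the set of matrices in $Y_i$ whose first $f_i$ columns are linearly dependent. For such an $i$, we have $\operatorname{codim}Y_i\geq g+3$ by (3). Also by (3), a column of index $j\leq f_i$ has free entries in the rows $1,\dots,j+g$. So the requirement that it lie in the span of the preceding $j-1$ columns has codimension at least $g+1$. The first $f_i$ columns vanish in the rows $i,\dots,t$, so this requirement involves only the rows $1,\dots,i-1$, whereas membership in $Y_i$ involves only the other rows. The codimensions therefore add, and $\operatorname{codim}B_i\geq 2g+4$.

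Let $B$ be the closure of the union of $B_0$ and the sets $B_i$, and take $Z\in Y\setminus B$. Then $Z$ has rank $t-1$. Its left kernel is spanned by a vector $\lambda$, of order $i$ say, and its right kernel $V$ has dimension 3. In the space of all $t\times(t+2)$ matrices, the scheme defined by the maximal minors is smooth of codimension 3 at $Z$, with tangent space $\{Z':\lambda Z'V=0\}$. If $W$ were not transversal to it, some non-zero $v\in V$ would satisfy $\lambda Z'v=0$ for all $Z'\in W$. Taking for $Z'$ the matrices with a single non-zero entry in row $i$, we would get $v_j=0$ for all $j>f_i$. Then $f_i>0$ and $Z\in B_i$, a contradiction. Thus $Y\setminus B$ is smooth of codimension 3 in $W$.

Now let $\mathcal M$ be the vector space of matrices with profile $p$, and let $U\cong k^m$ be one of the standard affine charts of $\PP^m$. Each $M\in\mathcal M$ gives a morphism $U\to W$, and $X\cap U$ is the preimage of $Y$. All the free entries have positive degree. Hence, for each $x\in U$, the linear map
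$$\mathcal M\to W\times\operatorname{Hom}(k^m,W),\qquad M\mapsto (M(x),dM_x)$$
is surjective. It follows that, in $U\times\mathcal M$,
\begin{itemize}
\item the pairs with $M(x)\in Y$ have codimension at least 3;
\item the pairs with $M(x)\in B$ have codimension at least $2g+4$;
\item the pairs with $M(x)\in Y\setminus B$ and $dM_x$ not transversal to $Y$ have codimension at least $3+(m-2)=m+1$.
\end{itemize}
For the last count, note that the maps $k^m\to k^3$ that are not surjective have codimension $m-2$. Consequently, for a general $M$, the scheme $X$ has codimension at least 3, and it is smooth outside a set of codimension at least $2g+4$ in $\PP^m$.

By $[EN]$, $I(M)$ has height 3 and $R/I(M)$ is Cohen-Macaulay, of dimension $m-2\geq 2$. This ring is regular in codimension 1, hence normal by Serre's criterion. A normal graded algebra with degree zero part $k$ is a domain. \qedbox

\bigskip
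The second lemma computes the $h$-vector starting from its last entry, which is the natural direction for the inverse system.

\bigskip
{\bf Lemma 2.} {\it Let $M$ be a matrix with profile $p$ such that $I(M)$ has height 3. Then the $h$-vector of $R/I(M)$ ends in degree $e=D-3$, and for $0\leq u\leq e$,
\begin{equation}
h_{e-u}-h_{e-u+1}=\sum_{0\leq i<u/2}p_i\,(p_{u-i}+1)\;+\;\frac{p_{u/2}\,(p_{u/2}+1)}{2},
\end{equation}
where the last term is omitted if $u$ is odd.}

\medskip
{\bf Proof.} Put $P(w)=\sum_i w^{b_i}-\sum_j w^{a_j}$ and
$$E(w)=\sum_{i\leq i'}w^{b_i+b_{i'}}-\sum_{i,j}w^{b_i+a_j}+\sum_{j<j'}w^{a_j+a_{j'}}=\frac{P(w)^2+P(w^2)}{2}.$$
By (2), we have $(1-z)^3h(z)=1-z^DE(1/z)$. In terms of $h^*(w)=w^{D-3}h(1/w)$, this reads
$$(1-w)^3h^*(w)=E(w)-w^D.$$
Since $E(0)\neq 0$, the polynomial $h$ has degree $e=D-3$, and $h^*(w)=\sum_u h_{e-u}w^u$. By (1), $P(w)=(1-w)p(w)$, where $p(w)=\sum_u p_uw^u$. Hence
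$$(1-w)h^*(w)\equiv\frac{p(w)^2}{2}+\frac{1+w}{1-w}\cdot\frac{p(w^2)}{2}\pmod{w^D}.$$
As $(1+w)/(1-w)=1+2w+2w^2+\cdots$, comparing the coefficients of $w^u$ gives (4). \qedbox

\bigskip
{\bf Example 3.} Take the 1-profile $p=(1,1,1,1,1,1,1,4,-2,-2,\dots)$. Then $(b_i)=(0,7,7,7)$, the six $a_j$ are equal to 8, and $D=27$. So $M$ is a general $4\times 6$ matrix with one row of forms of degree 8 and three rows of linear forms. By Lemma 1, for $m=4$ it defines a smooth, irreducible ACM curve $X\subset\PP^4$. The resolution (2) is
$$0\to R(-13)^6\oplus R(-20)^3\oplus R(-27)\to R(-12)^{18}\oplus R(-19)^6\to R(-11)^{15}\to R.$$
Therefore
$$h_{10}=66,\qquad h_{11}=78-15=63,\qquad h_{12}=91-3\cdot 15+18=64,$$
and the $h$-vector is not unimodal. The complete $h$-vector is the one displayed in the abstract, and $X$ has degree 762.

The mechanism of $[Za]$ is visible here. The pairs of linear rows give six independent socle elements of degree 10 in an artinian reduction $\bar A$. Factoring them out leaves an algebra with the unimodal $h$-vector
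$$(1,3,\dots,45,55,60,63,64,63,60,\dots,3,1).$$
Thus $\bar A$ is obtained by adding six generators to an inverse system, in a degree where the $h$-vector is slowly increasing. They turn $60,63,64$ into $66,63,64$.

\bigskip
With several groups of rows we gain complete control over an interval. This is our main result.

\bigskip
{\bf Theorem 4.} {\it Let $c\geq 3$ and $n\geq 1$, and let $\delta_1,\dots,\delta_N$ be arbitrary integers. Then there is a non-degenerate, irreducible variety $X\subset\PP^{n+c}$ of dimension $n$, whose homogeneous coordinate ring is normal and Cohen-Macaulay, and whose $h$-vector $(1,c,h_2,\dots,h_e)$ satisfies
$$h_{s+l}-h_{s+l-1}=\delta_l\qquad (l=1,\dots,N)$$
for some $s$ with $0\leq s\leq e-N$. The singular locus of $X$ has codimension at least 5 in $X$. In particular, $X$ is smooth if $n\leq 4$.}

\medskip
{\bf Proof.} Suppose first that $c=3$. Consider the sequence $p$ given by
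$$p_{N+l}=l+2\ \ (0\leq l<N),\qquad p_{2N}=T,$$
$$p_u=-1\ \ (2N<u<3N),\qquad p_u=-2\ \ (u\geq 3N),$$
where the integers $T,p_0,\dots,p_{N-1}\geq 2$ will be chosen below. This is a 2-profile, with $L=2N$. We have $D\geq 4(2N+1)$, so $e=D-3>8N$.

Fix $l$ with $0\leq l<N$, and let us evaluate the right-hand side of (4) at $u=3N+l$. Notice that $N+l<u/2<2N$. The terms fall into four groups.
\begin{itemize}
\item If $0\leq i\leq l$, then $u-i\geq 3N$, and the term of index $i$ is $-p_i$.
\item If $l<i<N+l$, then $2N<u-i<3N$, and the term is zero.
\item If $i=N+l$, then $u-i=2N$, and the term is $(l+2)(T+1)$.
\item The remaining terms, including the last one when $u$ is even, involve only $p_N,\dots,p_{2N-1}$. Their sum is an integer $C_l$ depending only on $N$ and $l$.
\end{itemize}
Put $s=e-4N+1$, so that $e-u+1=s+N-l$ and $0\leq s\leq e-N$. Then (4) becomes
\begin{equation}
h_{s+N-l}-h_{s+N-l-1}=(p_0+\dots+p_l)-(l+2)(T+1)-C_l.
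\end{equation}
We now define
$$p_0=2(T+1)+C_0+\delta_N,$$
$$p_l=(T+1)+(C_l-C_{l-1})+(\delta_{N-l}-\delta_{N-l+1})\qquad(1\leq l<N),$$
and we take $T\geq 2$ so large that all these integers are at least 2. With this choice, the right-hand side of (5) equals $\delta_{N-l}$ for every $l$.

Let $X\subset\PP^{n+3}$ be defined by a general matrix with this profile. By Lemma 1 with $g=2$, its coordinate ring is a normal Cohen-Macaulay domain, and its singular locus has codimension at least 8 in $\PP^{n+3}$, hence at least 5 in $X$. Since $t\geq p_0\geq 2$, the ideal contains no linear forms. By Lemma 2, the $h$-vector is as required.

Now let $c=3+r$, with $r\geq 1$. Put $\delta'_{1-r}=\dots=\delta'_0=0$, and define integers $\delta'_1,\dots,\delta'_N$ recursively by
$$\sum_{j=0}^r\binom{r}{j}\delta'_{l-j}=\delta_l\qquad(l=1,\dots,N).$$
The first part of the proof gives a variety $X'\subset\PP^{n+c}$ of codimension 3, whose $h$-vector $h'$ has $\delta'_{1-r},\dots,\delta'_N$ as consecutive first differences. Let $X$ be the intersection of $X'$ with $r$ general quadrics. Then $X$ is ACM and non-degenerate, of dimension $n$, and $h(z)=(1+z)^rh'(z)$. So $\delta_1,\dots,\delta_N$ are consecutive first differences of $h$.

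By Bertini's theorem, the singular locus of $X$ is contained in the intersection of the singular locus of $X'$ with the quadrics. It therefore has codimension at least 5 in $X$. As in Lemma 1, the coordinate ring of $X$ is then a normal domain. \qedbox

\bigskip
Since unimodality always holds in codimension at most 2, we obtain:

\bigskip
{\bf Corollary 5.} {\it All standard graded Cohen-Macaulay domains of codimension $c$ have unimodal $h$-vectors if and only if $c\leq 2$. For each $c\geq 3$, there are smooth, irreducible ACM curves in $\PP^{c+1}$ whose $h$-vectors have arbitrarily many valleys of arbitrarily large depth. There are also such curves for which any given number of consecutive entries appear in any prescribed relative order.}

\bigskip
{\bf Remark 6.} i). A general hyperplane section of an ACM curve has the same $h$-vector as the curve. In characteristic zero, if the curve is irreducible, the section is a set of points in uniform position ($[Ha]$). So Theorem 4 also holds for general hyperplane sections of smooth curves in $\PP^4$. This is in sharp contrast with curves in $\PP^3$, whose general plane sections always have $h$-vectors of decreasing type.

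ii). Three rows are enough for non-unimodality. Let $p$ consist of eleven 1's, followed by $3,3,-2,-2,\dots$. Then $M$ is a $3\times 5$ matrix with rows of degrees $13,2,2$, and $e=40$. For $u=21,22,23$, formula (4) gives $-1,0,1$. Explicitly,
$$(h_{16},\dots,h_{21})=(153,161,160,160,161,160).$$
By Lemma 1 and (2), this occurs for a smooth ACM curve in $\PP^4$ of type 6.

iii). In characteristic zero, the $h$-vector of Example 3 also belongs to a codimension 3 domain with rational singularities. Fill the three linear rows with 18 distinct variables. Fill the remaining row with Fermat forms of degree 8, in six further disjoint sets of nine variables.

The 24 entries form a regular sequence, so they define a flat map to the space of $4\times 6$ matrices. Each fiber is a product of hypersurfaces that are either smooth or cones over a smooth octic in $\PP^8$, and so it has rational singularities. The variety of $4\times 6$ matrices of rank at most 3 has rational singularities as well ($[Ke]$). By a theorem of Elkik $[El]$, the source of a flat morphism has rational singularities whenever the target and the fibers do. Hence the maximal minors of our matrix define a ring with rational singularities, which is normal and graded, and thus a domain. The ideal has height 3 by flatness, so the resolution is that of Example 3.

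\bigskip
By the result of $[CM]$ recalled above, no determinantal example can be level. By $[St1]$ and Remark 6 ii), the least type of a non-unimodal domain of codimension 3 lies between 2 and 6. We are left with the following:

\bigskip
{\bf Question 7.} What is this least type? Is there a {\it level} domain of codimension 3 with a non-unimodal $h$-vector?

\bigskip
We close with the Weak Lefschetz Property. An artinian algebra $\bar A$ has the {\it WLP} if multiplication by some linear form, from $\bar A_i$ to $\bar A_{i+1}$, is injective or surjective for each $i$. By $[HMNW]$, Proposition 3.5, the $h$-vectors of algebras with the WLP are exactly the unimodal ones whose first difference, up to the peak, is again an $h$-vector. So the WLP fails for every artinian reduction of the curves of Example 3 and Remark 6 ii).

A single socle element in a suitable degree is enough to destroy the WLP, even when it is not enough to create a valley. This yields a much smaller example, in which the failure cannot be read off from the $h$-vector.

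\bigskip
{\bf Proposition 8.} {\it There is a smooth, irreducible ACM curve in $\PP^4$, of type 3 and degree 85, with $h$-vector
$$(1,3,6,10,15,15,14,11,6,3,1),$$
such that no artinian reduction of its coordinate ring has the WLP.}

\medskip
{\bf Proof.} Take the 1-profile $p=(1,1,1,2,-2,-2,\dots)$. It gives a general $2\times 4$ matrix with a row of quartics and a row of linear forms. Here $(b_i)=(0,3)$, $D=13$ and $e=10$. By Lemma 1, the maximal minors define a smooth, irreducible ACM curve in $\PP^4$. For $u=0,\dots,10$, the right-hand side of (4) takes the values
$$1,\ 2,\ 3,\ 5,\ 3,\ 1,\ 0,\ -5,\ -4,\ -3,\ -2,$$
which give the stated $h$-vector.

By (2), the socle of any artinian reduction $\bar A$ has dimension 3, with a basis in degrees $10$, $7$ and $4$. The socle element of degree 4 is killed by every linear form. Hence no multiplication map $\bar A_4\to\bar A_5$ is injective. Both spaces have dimension 15, so no such map is surjective either. \qedbox

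\bigskip\bigskip
\noindent{\bf \huge References}

\bigskip
\noindent $[AM]$ \ J. Ahn and J. Migliore: {\it Some geometric results arising from the Borel fixed property}, J. Pure Appl. Algebra 209 (2007), 337-360.\\
$[Ch]$ \ M.-C. Chang: {\it A filtered Bertini-type theorem}, J. Reine Angew. Math. 397 (1989), 214-219.\\
$[CM]$ \ A. Constantinescu and M. Mateev: {\it Determinantal schemes and pure O-sequences}, J. Pure Appl. Algebra 219 (2015), 3873-3888.\\
$[DV]$ \ E. De Negri and G. Valla: {\it The $h$-vector of a Gorenstein codimension three domain}, Nagoya Math. J. 138 (1995), 113-140.\\
$[EN]$ \ J.A. Eagon and D.G. Northcott: {\it Ideals defined by matrices and a certain complex associated with them}, Proc. Roy. Soc. London Ser. A 269 (1962), 188-204.\\
$[El]$ \ R. Elkik: {\it Singularit\'es rationnelles et d\'eformations}, Invent. Math. 47 (1978), 139-147.\\
$[Fe]$ \ L. Ferroni: {\it Unimodality shenanigans in Ehrhart theory}, preprint (2026), arXiv:2609.10513.\\
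$[GP]$ \ L. Gruson and C. Peskine: {\it Genre des courbes de l'espace projectif}, Lecture Notes in Math. 687, Springer (1978), 31-59.\\
$[HMNW]$ \ T. Harima, J. Migliore, U. Nagel and J. Watanabe: {\it The Weak and Strong Lefschetz Properties for Artinian $K$-Algebras}, J. Algebra 262 (2003), 99-126.\\
$[Ha]$ \ J. Harris: {\it The genus of space curves}, Math. Ann. 249 (1980), 191-204.\\
$[Ia]$ \ A. Iarrobino: {\it Compressed Algebras: Artin algebras having given socle degrees and maximal length}, Trans. Amer. Math. Soc. 285 (1984), 337-378.\\
$[Ke]$ \ G. Kempf: {\it On the geometry of a theorem of Riemann}, Ann. of Math. 98 (1973), 178-185.\\
$[KM]$ \ J.O. Kleppe and R.M. Mir\'o-Roig: {\it Dimension of families of determinantal schemes}, Trans. Amer. Math. Soc. 357 (2005), 2871-2907.\\
$[MR]$ \ R. Maggioni and A. Ragusa: {\it The Hilbert function of generic plane sections of curves of $\PP^3$}, Invent. Math. 91 (1988), 253-258.\\
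$[Mi]$ \ J. Migliore: {\it The geometry of the Weak Lefschetz Property and level sets of points}, Canad. J. Math. 60 (2008), 391-411.\\
$[NR]$ \ G. Niesi and L. Robbiano: {\it Disproving Hibi's conjecture with CoCoA or projective curves with bad Hilbert functions}, Computational Algebraic Geometry, Progr. Math. 109, Birkh\"auser (1993), 195-201.\\
$[St1]$ \ R. Stanley: {\it Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57-83.\\
$[St2]$ \ R. Stanley: {\it Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989), 500-535.\\
$[St3]$ \ R. Stanley: {\it On the Hilbert function of a graded Cohen-Macaulay domain}, J. Pure Appl. Algebra 73 (1991), 307-314.\\
$[Za]$ \ F. Zanello: {\it A non-unimodal codimension 3 level $h$-vector}, J. Algebra 305 (2006), 949-956.

\end{document}
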